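# A short proof of the presentation theorem for categories of crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alqady, He and Tubbenhauer presented the monoidal category generated by the fundamental crystals of a simple Lie algebra, using atoms, crossings and seven families of relations. We prove their theorem by induction on the height of a diagram, with no classification of reduced diagrams and no rewriting process. Apart from the relations for crossings alone, the proof uses one family of relations, given by a single formula.

## 1. Introduction

Let $\mathfrak g$ be a simple complex Lie algebra, and let $\mathrm{Fund}$ be the linear monoidal category of tensor products of its fundamental crystals. Alqady and Stroiński [AS] gave a presentation of $\mathrm{Fund}$ for $\mathfrak{sl}_2$. For general $\mathfrak g$, Alqady, He and Tubbenhauer [AHT, §2.4] define a category $\mathcal F$ generated by atoms, flipped atoms and invertible crossings. Its relations are the seven families (HI1)–(HI3) and (OR1)–(OR4), recalled in Section 4, and their flips. Their main theorem is the following.

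**Theorem A** [AHT]. *Over any field, the natural functor $\mathcal F\to\mathrm{Fund}$ is an isomorphism. After additive idempotent completion it gives a presentation of the category of $\mathfrak g$-crystals, which is semisimple with simple objects $B(\lambda)$, $\lambda$ dominant.*

The only proof I know of is the one in [AHT]. It has three parts:

1. Classify the diagrams of atoms and crossings that avoid four local patterns.
2. Rewrite an arbitrary diagram until it avoids these patterns.
3. Rewrite again until all flipped atoms have moved past all atoms.

The printed argument is brief, but it leaves the termination of both rewriting processes to the reader. Counting generators does not prove termination. For example, relation (SP4.14) of [AHT] replaces a diagram with two vertices by seven diagrams, one of which has four vertices.

**What is new.** We replace all three parts by an induction showing that the kernel of the functor is zero. Suppose that every true identity between diagrams of height less than $h$ follows from the relations. On a word of height $h$, everything to the left of the last strand can then be computed in crystals. Only a generator touching the last strand calls for a relation.

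One formula, (R3) below, supplies that relation. It replaces the six families (HI1)–(HI3) and (OR1)–(OR3), and each of its instances belongs to one of them. So our Theorem B uses a subset of the relations of [AHT] and implies Theorem A. The only outside inputs are three textbook facts about crystals and the Coxeter presentation of the symmetric group.

**Credit.** The generators and normal forms are those of [AHT]. The normal forms are crystal analogues of Elias's double ladders [E], which are modelled on Libedinsky's light leaves [L]. Measuring a diagram by its largest horizontal slice is an idea from Elias and Williamson [EW, §7]. The element $e$ in Lemma 2 lifts the complement of a Jones–Wenzl projector.

## 2. The presentation

### Crystals

Fix a commutative ring $K$. *Letters* index the fundamental weights $\omega_i$. For a word $w=w_1\cdots w_m$ put
$$B_w=B(\omega_{w_1})\otimes\cdots\otimes B(\omega_{w_m}),\qquad \operatorname{wt}w=\omega_{w_1}+\dots+\omega_{w_m},$$
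with Kashiwara's tensor convention. Let $H_w$ be the set of highest weight elements of $B_w$. The *top element* $t_w\in H_w$ is the tensor product of the highest weight elements of the factors.

The objects of $\mathrm{Fund}$ are the words. Its morphisms $v\to w$ are the linear maps $KB_v\to KB_w$ spanned by the strict crystal morphisms.

For dominant $\lambda$, let $[\lambda]$ be the weakly increasing word of weight $\lambda$. For a letter $k$ and $b\in B_k$, put
$$\varepsilon(b)=\sum_i\varepsilon_i(b)\omega_i,\qquad \varphi(b)=\sum_i\varphi_i(b)\omega_i=\varepsilon(b)+\operatorname{wt}b.$$

The *height* $|w|$ of a word, or $|p|$ of a crystal element, is the pairing of its weight with the sum of the positive coroots. Every letter has positive integer height. We use the following standard facts [K], [HK, Ch. 4].

- **(C1)** Each component of $B_w$ contains a unique $p\in H_w$ and is uniquely isomorphic to $B(\operatorname{wt}p)$. So $\operatorname{Hom}(v,w)$ has a basis of matrix units $m_{qp}$, indexed by $p\in H_v$ and $q\in H_w$ of equal weight. Here $m_{qp}$ maps the component of $p$ onto that of $q$ and kills the other components.
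- **(C2)** We have $p\otimes b\in H_{vk}$ if and only if $p\in H_v$ and $\operatorname{wt}p-\varepsilon(b)$ is dominant.
- **(C3)** Every element of $B_w$ other than $t_w$ has height less than $|w|$.

### Diagrams

For $b\in B_k$, let
$$f_b:[\varepsilon(b)]\,k\longrightarrow[\varphi(b)]$$
be the matrix unit sending $t_{[\varepsilon(b)]}\otimes b$ to $t_{[\varphi(b)]}$. For $b=t_k$ this is the identity strand. The other $f_b$ are the *atoms*, and they strictly lower the height of words. The *flipped atom* $\bar f_b$ is the opposite matrix unit. For $i\ne j$, fix crystal isomorphisms $\beta_{ij}:ij\to ji$ with $\beta_{ji}=\beta_{ij}^{-1}$, called *crossings*.

The *generators* are the atoms, flipped atoms and crossings. A *layer* is an expression $1_a\otimes s\otimes1_u$, where $s$ is a generator and $a,u$ are words. A *diagram* is a formal composite of layers, possibly empty. Its *flip* is obtained by reversing the order and exchanging $f_b\leftrightarrow\bar f_b$ and $\beta_{ij}\leftrightarrow\beta_{ji}$.

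Write $\Phi$ for evaluation in $\mathrm{Fund}$. The verbs "sends" and "kills" refer to this evaluation. A diagram acts as a weight-preserving partial injection, and its flip acts as the inverse partial injection. So (C3) gives:

$$\text{If a diagram sends }p\text{ to }t_z,\text{ it kills every }p'\ne p\text{ with }|p'|\ge|z|.\tag{1}$$

A *crossing diagram* is one made of crossings only. A crossing diagram $v\to w$ exists exactly when $\operatorname{wt}v=\operatorname{wt}w$, and it sends $t_v$ to $t_w$.

### Normal forms

Let $b\in B_k$, and suppose that $\operatorname{wt}v-\varepsilon(b)$ is dominant. A *$b$-rung* on $vk$ is a diagram
$$F=(1_r\otimes f_b)(P\otimes1_k),$$
where $P:v\to r[\varepsilon(b)]$ is a crossing diagram. It sends $t_v\otimes b$ to the top element of its target.

For each word $w$ and each $p\in H_w$, choose a diagram $g_p$ with source $w$ as follows. For the empty word take the identity. Then put
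$$g_{p\otimes b}=F\,(g_p\otimes1_k),\qquad F\text{ a }b\text{-rung}.$$
By induction and (C2), the rung exists and $g_p$ sends $p$ to the top element of its target.

For $p\in H_v$ and $q\in H_w$ of equal weight, choose a crossing diagram $P$ from the target of $g_p$ to that of $g_q$. Define the *normal form*
$$N_{qp}=\bar g_q\,P\,g_p:v\to w.$$
Along a normal form, the heights of the words first weakly decrease and then weakly increase.

**Lemma 1.** *The $\Phi(N_{qp})$ form a basis of $\operatorname{Hom}(v,w)$.*

*Proof.* The diagram $N_{qp}$ sends $p$ to $q$. By (1) applied to $g_p$, the difference $\Phi(N_{qp})-m_{qp}$ is a sum of matrix units $m_{q'p'}$ with $|p'|<|p|$. The transition matrix is therefore unitriangular. ∎

If $y$ is a morphism of $\mathrm{Fund}$ or a combination of diagrams, let $\operatorname{NF}(y)$ be the unique combination of normal forms with the same value.

### Relations

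Let $\mathcal G$ be the strict $K$-linear monoidal category with the above generators, subject to the following relations and their flips.

- **(R1)** $\beta_{ji}\beta_{ij}=1$.
- **(R2)** $\Delta=\operatorname{NF}(\Delta)$, where $\Delta=\beta_2\beta_1\beta_2-\beta_1\beta_2\beta_1$ on a word of three distinct letters. Here $\beta_1$ crosses the first two strands and $\beta_2$ the last two.
- **(R3)** Let $s:x\to x_1kx_2$ be a generator with a marked output letter $k$, and let $b\in B_k\setminus\{t_k\}$. Let $c$ be the shortest weakly increasing word for which there is a $b$-rung on $cx_1k$, and fix one such rung $F$. The relation is
$$T=\operatorname{NF}(T),\qquad\text{where }T=(F\otimes1_{x_2})(1_c\otimes s).$$

The word $c$ lists, with multiplicity, the letters of $[\varepsilon(b)]$ that $x_1$ does not supply. For $\mathfrak{sl}_2$, relation (R3) has two instances, one for each output of the cup. They say that a zigzag is $0$ and that the circle is $1$.

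All the relations hold in $\mathrm{Fund}$, so $\Phi$ is defined on $\mathcal G$. The flip also descends to $\mathcal G$. It corresponds under $\Phi$ to transposition, so it preserves the kernel of $\Phi$.

**Theorem B.** *For every commutative ring $K$ and all choices made above, $\Phi:\mathcal G\to\mathrm{Fund}$ is an isomorphism.*

## 3. Proof of Theorem B

The *height of a diagram* is the largest height of a word occurring in it, including its ends. Let $\mathcal G_h(w,w')\subseteq\mathcal G(w,w')$ be the span of the diagrams of height at most $h$. These spaces are closed under composition and flips.

The functor $\Phi$ is the identity on objects and is full by Lemma 1. It remains to show that it is injective on every $\mathcal G_h(w,w')$.

### Two preliminary lemmas

Let $w=vku$ and $b\in B_k\setminus\{t_k\}$. A *step of type $(v,b)$* on $w$ is a diagram $F\otimes1_u$, where $F$ is a $b$-rung on $vk$. Its target is lower than $w$. A *system* on $w$ consists of one step of each type that exists.

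**Lemma 2.** *Given a system on $w$, there are $y_E\in\mathcal G_{|w|}$, one for each step $E$ in it, such that $e=\sum_Ey_EE$ evaluates to the projection onto the components not containing $t_w$. Consequently, if $\Phi$ is injective on $\mathcal G_h(w,w')$ and $y\in\mathcal G_h(w,w')$ kills $t_w$, then*
$$y=ye=\sum_E\,(y\,y_E)\,E.\tag{2}$$

*Proof.* Let $p\in H_w\setminus\{t_w\}$. Write $p=t_v\otimes b\otimes\cdots$, where $b$ is the first factor that is not a top element. By (C2), the system has a step $E_p$ of type $(v,b)$. This step does not kill $p$, so $\bar E_pE_p$ is a partial identity fixing the component of $p$. Take $e=\sum_p\operatorname{NF}(m_{pp})\bar E_pE_p$. ∎

**Lemma 3.** *Two crossing diagrams $w\to w'$ differ in $\mathcal G$ by a combination of diagrams of height $|w|$ that pass through a lower word.*

*Proof.* Work modulo such diagrams. Since $\Delta$ kills the top element, every term of $\operatorname{NF}(\Delta)$ passes through a lower word. So (R2) gives the braid relation for distinct letters.

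Put $\beta_{ii}=1$. The braid relation with a repeated letter is then trivial or follows from (R1), and distant crossings commute. By the Coxeter presentation, a composite of crossings depends only on its source and its underlying permutation.

The stabilizer of a weakly increasing word is generated by swaps of adjacent equal letters. So every crossing diagram from such a word to itself equals $1$. The lemma follows, because crossing diagrams are invertible and connect $w$ to such a word. ∎

### The induction

The only diagram of height $0$ is the identity of the empty word, so $\Phi$ is injective on $\mathcal G_0$. Fix $h\ge1$ and **assume that $\Phi$ is injective on $\mathcal G_{h-1}$.**

Call a word *low* if its height is less than $h$, and call a morphism *low* if it lies in $\mathcal G_{h-1}$. By assumption, every low morphism $y$ equals $\operatorname{NF}(y)$. A normal form is highest at one of its ends, so:

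$$\text{If }y\text{ is low and }y\otimes1_k\text{ has low source and target, then }y\otimes1_k\text{ is low.}\tag{3}$$

An *exit* is a morphism from a word $vk$ of height $h$ to a low word that is either a rung or of the form $d\otimes1_k$ with $d$ low. Exits of the second kind are *inner*. For an inner exit, $d$ kills $t_v$ by (C3).

Let $J$ be the span of the low morphisms and the composites $\ell X$, where $\ell$ is low and $X$ is an exit. It is closed under postcomposition with low morphisms. An element of $J$ with low source is low.

The next lemma is the only place where (R3) is used.

**Lemma 4.** *Let $\sigma=1_a\otimes s:w'\to w$ be a layer of height $h$. There is a system on $w$ such that $E\sigma\in J$ for each of its steps $E$. Moreover, every exit in the resulting expressions is inner or has target lower than $w$.*

We call such a system *adapted* to $\sigma$.

*Proof.* Write $s:x\to x'$. If $|w'|=h$, then $s$ is an atom or a crossing, so $x$ is not empty. Fix a type $(v,b)$, with $b\in B_k$. The target $z$ of any step of this type satisfies $|z|<|w|\le h$.

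First suppose that $vk$ is a prefix of $a$. Any step of this type has the form $E=E_0\otimes1_{x'}$, and
$$E\sigma=(1\otimes s)(E_0\otimes1_x).$$
The layer $1\otimes s$ is low. The other factor is low if $w'$ is low, and is an inner exit otherwise.

In the remaining case, $v=ax_1$ and $x'=x_1kx_2$. Take $c,F,T$ from (R3). There is a $b$-rung on $ax_1k$, so $a$ contains the letters of $c$ with multiplicity. Choose a crossing diagram $Q:a\to a'c$. Then
$$E=(1_{a'}\otimes F\otimes1_{x_2})(Q\otimes1_{x'})$$
is a step of type $(v,b)$, and $E\sigma=(1_{a'}\otimes T)(Q\otimes1_x)$. By (R3), this is a combination of diagrams
$$(1_{a'}\otimes\bar g_qPg_p)(Q\otimes1_x):w'\to z.$$
If $w'$ is low, these diagrams are low.

If $|w'|=h$, write $(1_{a'}\otimes g_p)(Q\otimes1_x)=F'(d\otimes1_l)$. Here $l$ is the last letter of $x$, $F'$ is a rung, and $d$ consists of crossings and atoms. If $d$ contains an atom, then $d\otimes1_l$ is an inner exit. Otherwise $F'(d\otimes1_l)$ is a rung whose target has height at most $|z|<|w|$. In both cases the rest of the diagram is low. ∎

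**Proposition 5.** *Every morphism in $\mathcal G_h$ with low target lies in $J$.*

*Proof.* The identities of low words lie in $J$. So it suffices to show that $J\sigma\subseteq J$ for every layer $\sigma$ of height at most $h$. If $\sigma$ has low target, it is low or an exit, and the inclusion is clear.

It remains to show that $X\sigma\in J$ when $X$ is an exit from $vk$. The layer $\sigma$ is then a padded crossing or flipped atom. It has the form $\tau\otimes1_k$ with $\tau$ low, or the form $1_a\otimes s$.

*Inner exits.* Let $X=d\otimes1_k$. If $\sigma=\tau\otimes1_k$, then $X\sigma=d\tau\otimes1_k$ is an inner exit or is low by (3).

If $\sigma=1_a\otimes s$, take a system adapted to $\sigma$. Its steps not involving the last strand are $E\otimes1_k$, where $E$ runs over a system on $v$. By (2), (3) and Lemma 4,
$$X\sigma=\sum_E(d\,y_E\otimes1_k)\,(E\otimes1_k)\sigma\in J.$$

*Two consequences.* Apply the case just proved to $\sigma=1_r\otimes\bar f_b$. This layer has low source, so $X\sigma$ is low. Flipping, we obtain the following for every atom layer $1_r\otimes f_b$ of height $h$:

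$$(1_r\otimes f_b)(y\otimes1_k)\text{ is low whenever }y\text{ is low and }y\otimes1_k\text{ has low source.}\tag{4}$$

Next, let $F=(1_r\otimes f_b)(P\otimes1_k)$ and $F'=(1_{r'}\otimes f_b)(P'\otimes1_k)$ be two $b$-rungs on $vk$, with $b\ne t_k$. Choose a crossing diagram $Q:r'\to r$. The low morphism $y=P-(Q\otimes1)P'$ kills $t_v$, so (2) gives
$$F-(Q\otimes1)F'=\sum_E(1_r\otimes f_b)(y\,y_E\otimes1_k)\,(E\otimes1_k).$$
By (4), this says that

$$F=\ell F'+\sum_i\ell_iX_i,\qquad\text{with }\ell,\ell_i\text{ low and }X_i\text{ inner exits.}\tag{5}$$

*Rungs.* Let $X$ be a $b$-rung. If $\sigma=\tau\otimes1_k$ is a padded crossing, then $X\sigma$ is again a rung. If $\sigma=\tau\otimes1_k$ is a padded flipped atom, then $X\sigma$ is low by (4).

If $\sigma=1_a\otimes s$, apply (5) with $F=X$ and with $F'$ the $b$-rung in a system adapted to $\sigma$. We have $F'\sigma\in J$ by Lemma 4, and $X_i\sigma\in J$ by the case of inner exits. Hence $X\sigma\in J$. ∎

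**Proposition 6.** *Let $|w|=h$ and $|w'|\le h$. If $\Phi$ is injective on $\mathcal G_h(z,w')$ for every low word $z$, then it is injective on $\mathcal G_h(w,w')$.*

*Proof.* Write $w=vk$, and let $\xi\in\mathcal G_h(w,w')$ satisfy $\Phi(\xi)=0$. For $0\le m\le h$, let $Y_m$ be the span of the composites $yX:w\to w'$, where $y\in\mathcal G_h$ and $X$ is an inner exit or a rung with target of height less than $m$.

*First, $\xi\in Y_h$.* A diagram of height $h$ with source $w$ is either a crossing diagram or passes through a low word. In the second case it lies in $Y_h$ by Proposition 5. By Lemma 3, modulo $Y_h$ the morphism $\xi$ is zero or a multiple of one crossing diagram. The coefficient is zero, because $\xi$ and all exits kill $t_w$.

*Second, if $\xi\in Y_{m+1}$ with $m<h$, then $\xi\in Y_m$.* By (5), we can write
$$\xi=\eta+\sum_b y_bF_b,\qquad\eta\in Y_m,\quad y_b\in\mathcal G_h,$$
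where the elements $b$ are distinct and $F_b:w\to z_b$ is a $b$-rung with $|z_b|=m$.

Evaluate at one of the elements $t_v\otimes b$, which has height $m$. Inner exits kill it, and so do rungs with target of height less than $m$. Thus $\eta$ kills it. By (1), so does $F_{b'}$ for $b'\ne b$. Since $F_b$ sends it to $t_{z_b}$, we conclude that $y_b$ kills $t_{z_b}$.

Write $F_b=\sigma(P\otimes1_k)$ with $\sigma=1_r\otimes f_b$, and take a system on $z_b$ adapted to $\sigma$. Since $z_b$ is low, the hypothesis lets us apply (2) to $y_b$:
$$y_bF_b=\sum_Ey_b\,y_E\,(E\sigma)(P\otimes1_k).$$
By Lemma 4, each exit occurring in $E\sigma$ is inner or has target of height less than $m$. Precomposition with $P\otimes1_k$ preserves this property. Hence $\xi\in Y_m$.

*Finally, $\xi=0$.* We now know that $\xi\in Y_0$, so $\xi$ is a sum of terms $y(d\otimes1_k)$ with $d\otimes1_k$ an inner exit. Take $e=\sum_Ey_EE$ for any system on $v$. By (2), each such $d$ satisfies $d=de$. Therefore
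$$\xi=\xi(e\otimes1_k)=\sum_E\xi(y_E\otimes1_k)\,(E\otimes1_k).$$
Each $\xi(y_E\otimes1_k)$ lies in $\mathcal G_h$, has low source and evaluates to zero. It is zero by hypothesis. ∎

**End of the proof.** By Proposition 5, a morphism in $\mathcal G_h$ between low words is low. So $\Phi$ is injective on $\mathcal G_h(w,w')$ when both words are low. Proposition 6 extends this to the case where the target is low. Flipping gives the case where the source is low. Proposition 6 then gives all cases. This completes the induction and proves Theorem B. ∎

## 4. Deduction of Theorem A

Let $K$ be a field, and make the choices of Section 2 as in [AHT]. Thus rungs use minimal crossing diagrams, and three mutually crossing strands are drawn as $\beta_1\beta_2\beta_1$. The $g_p$ are then the "distinguished bottom diagrams" of [AHT].

Each relation in their seven families has the form $D=\operatorname{NF}(D)$. The left-hand sides are as follows, where $f$ is an atom.

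| Family | Left-hand side $D$ |
|---|---|
| (HI1), (HI2) | $f$ composed on top of a flipped atom $s$, with a permutation $P$ between them, trivial in (HI1). The permutation avoids the last input of $f$ and the last output of $s$. Every strand entering $P$ to the left of $s$ goes into $f$, and every strand leaving $P$ to the left of $f$ comes from $s$. |
| (OR2) | The same configuration with $s$ an atom, where $f$ does not overhang $s$ on the right. |
| (HI3) | $f$ precomposed with a permutation involving the last strand. |
| (OR1) | $(f\otimes1_l)(1\otimes\beta_{lk})$, where $k$ is the last input of $f$. |
| (OR3) | $1_l\otimes f$ precomposed with the slide of a last strand $l$ leftwards across all inputs of $f$. |
| (OR4) | $\beta_2\beta_1\beta_2$. |

Relation (R1) is imposed in $\mathcal F$. Relation (R2) is (OR4), because $\beta_1\beta_2\beta_1$ is itself a normal form.

Now consider (R3), with $F=(1_r\otimes f_b)(P\otimes1_k)$ and $P:cx_1\to r[\varepsilon(b)]$. By minimality of $c$, the words $c$ and $r$ have no common letter. So every strand of $c$ goes into $f_b$, and every strand of $r$ comes from $s$. Also, the last input of $f_b$ is an output of $s$, and $P$ lies to its left. There are four cases.

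- If $s$ is a flipped atom, $T$ belongs to (HI1) or (HI2).
- If $s$ is an atom, $T$ belongs to (OR2).
- If $s$ is a crossing with its first output marked, $T$ belongs to (OR1).
- If $s=\beta_{kl}$ has its second output marked, the crossings of $T$ slide the last strand $l$ to the left. Then $T$ belongs to (HI3) if $l$ occurs in $[\varepsilon(b)]$, and to (OR3) otherwise.

Thus every defining relation of $\mathcal G$ holds in $\mathcal F$. The relations of $\mathcal F$ hold in $\mathrm{Fund}$ by definition of $\operatorname{NF}$. So $\Phi$ factors as
$$\mathcal G\longrightarrow\mathcal F\longrightarrow\mathrm{Fund}.$$
Both functors are the identity on objects. The first is full, since the generators are the same, and the composite is an isomorphism by Theorem B. Hence both are isomorphisms.

Finally, by (C1), every $B_w$ is a direct sum of crystals $B(\lambda)$, and every $B(\lambda)$ is a summand of $B_{[\lambda]}$. Also, $\operatorname{Hom}(B(\lambda),B(\mu))$ is $K$ for $\lambda=\mu$ and zero otherwise. So the category of $\mathfrak g$-crystals is semisimple with simple objects $B(\lambda)$, and it is the additive idempotent completion of $\mathrm{Fund}$. This proves Theorem A. ∎
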